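\documentclass[10pt,a4paper]{article}

\usepackage{fullpage,amsmath,amssymb,amsthm,enumitem,tabularx,tikz-cd}
\usepackage{hyperref}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Arr}[1]{{#1}^{\rightarrow}}
\newcommand{\src}{\mathrm{s}}
\newcommand{\tgt}{\mathrm{t}}
\newcommand{\pbh}[2]{\langle #1,#2\rangle}
\newcommand{\pp}{\mathbin{\square}}
\DeclareMathOperator*{\colim}{colim}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{thmintro}{Theorem~\ref{thm:main}}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Density comonads,\\ plus-construction,\\ and factorization systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Anel and Leena Subramaniam that, for a
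pre-modulator in a presentable $\infty$-category, the plus-construction
coincides with Kelly's construction and converges to the orthogonal
factorization. The coincidence comes from the Yoneda lemma. The convergence
comes from a triangle identity, and no longer passes through Kelly's theorem.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

Sheafification and the small object argument both repeat a step that solves a
problem only in part. For sheaves, the step is Grothendieck's
plus-construction~\cite{SGA4}, which has to be iterated transfinitely on
presheaves of spaces~\cite[Prop.~6.2.2.7]{HTT}. For weak factorization systems,
it is Quillen's attachment of cells~\cite{Quillen}, which Gabriel and
Ulmer~\cite{GU} and Kelly~\cite{Kelly} modified so as to make lifts unique.
Anel and Leena Subramaniam~\cite{ALS} carried Kelly's step over to
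$\infty$-categories and found that, for well-chosen generators, it is the
plus-construction.

This note gives a simpler proof of their result. Fix a presentable
$\infty$-category $\cC$ and a small dense subcategory $C$. A
\emph{pre-modulator} is a small full subcategory $W\subset\Arr\cC$ which
contains the identity maps of $C$ and whose objects $w$ have their target
$\tgt w$ in $C$. It gives two factorizations of a map $f:X\to Y$,
\[
X\xrightarrow{\ u(f)\ }T_Kf\xrightarrow{\ k(f)\ }Y
\qquad\text{and}\qquad
X\xrightarrow{\ f^-\ }T_+f\xrightarrow{\ f^+\ }Y.
\]
In the first, which is Kelly's, $u(f)$ is a cobase change of the coend of
pushout-products $\int^w\pbh wf\pp w$. In the second, $T_+f$ is the colimit of
the objects $\tgt w$ over all squares $w\to f$.

\begin{thmintro}[{\cite[Theorem 2.4.8]{ALS}}]
For a pre-modulator $W$, these two factorizations are naturally isomorphic.
The fixed points of $f\mapsto f^+$ are the maps in $W^\perp$, and its
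transfinite iteration factors every map according to the orthogonal system
$({}^\perp(W^\perp),W^\perp)$.
\end{thmintro}

The proof in~\cite{ALS} has two stages. The first shows that Kelly's
construction converges, using the adjunction between pushout-product and
pullback-hom. The second identifies the two constructions by two cofinality
arguments, one of them over a double comma category. The thesis~\cite{LS} also
obtains the theorem as a simplification of Kelly's construction, and we know of
no other proof in this generality.

Here Kelly's convergence theorem is replaced by one observation. For $w$ in a
pre-modulator, the square $w\to1_{\tgt w}$ is a morphism of $W$, so that
\emph{the pullback-hom $\pbh wf$ is a structure map of the presheaf $[-,f]$ on
$W$}. By a triangle identity, this presheaf is a retract of $[-,f^-]$. The
composite $f^-\to f\to f^+$ passes through an invertible arrow, hence so does
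$\pbh wf\to\pbh w{f^+}$ (Lemma~\ref{lem:step}), and this forces convergence.
The two cofinality arguments are replaced by a single reduction to
representable functors (Lemma~\ref{lem:restriction}).

\paragraph{Related work}
The statement and the definitions are those of~\cite{ALS}, as is the plan of
comparing the two constructions by collapsing three corners of a square. The
density comonad was brought into the small object argument by
Garner~\cite{Garner}, and its link with $T_+$ is noted
in~\cite[Remark 2.1.3]{ALS}. Restriction to identity maps is how
Stenzel~\cite{Stenzel} describes the map $X\to T_+f$. That naturality in the
squares $w\to 1_{\tgt w}$ makes lifts unique is known to us as folklore on
algebraic weak factorization systems. Reading a lifting condition through a
right adjoint is in the spirit of Kelly's method for pulling back reflective
subcategories, which Sattler and W\"arn~\cite[Section 3]{SW} treat for
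$\infty$-categories. The final passage to the transfinite colimit is the usual
one, found in~\cite[Prop.~6.2.2.7]{HTT} and~\cite[Theorem 2.3.4]{ALS}.

\section{Arrow categories}
\label{sec:arrows}

\paragraph{Conventions}
``Category'' means $\infty$-category, and $\cC$ is a presentable one. We write
$\cS$ for spaces, $\cP(W)$ for presheaves of spaces on $W$, $[x,y]$ for a
mapping space, and $K\times x$ for the tensor of an object $x$ by a space $K$.
An equality of objects stands for a canonical isomorphism. The notation
follows~\cite{ALS}, but Sections~\ref{sec:arrows} and~\ref{sec:soa} use no
result of that paper.

Apart from the Yoneda calculus recalled in~\ref{sec:density}, we use three
standard facts~\cite{HTT}. Any small set of objects of $\cC$ consists of
$\kappa$-compact objects for some regular cardinal $\kappa$. Filtered colimits
of spaces commute with finite limits. A map of spaces whose fibers are
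non-empty and have trivial homotopy groups is invertible (Whitehead's theorem).

\subsection{Orthogonal systems}
\label{sec:orthogonal}

Let $\src,\tgt:\Arr\cC\to\cC$ be the source and target functors. The space of
squares between two arrows is
\begin{equation}
\label{eq:squares}
[v,f]=[\src v,\src f]\times_{[\src v,\tgt f]}[\tgt v,\tgt f].
\end{equation}
Thus $v$ is $\kappa$-compact in $\Arr\cC$ as soon as $\src v$ and $\tgt v$ are
$\kappa$-compact in $\cC$. The formula also gives adjunctions
$[1_Z,f]=[Z,\src f]$ and $[f,1_Z]=[\tgt f,Z]$, with respective counit and unit
\[
\sigma_f:1_{\src f}\longrightarrow f
\qquad\text{and}\qquad
\tau_f:f\longrightarrow1_{\tgt f}.
\]

The \emph{pullback-hom} $\pbh vf:[\tgt v,\src f]\to[v,f]$ sends a diagonal to
the square that it fills. In other words, it is the map
$[\tau_v,\sigma_f]:[1_{\tgt v},1_{\src f}]\to[v,f]$. The two adjunctions turn
this into two descriptions, natural in $v$ and $f$:
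\begin{equation}
\label{eq:pbh}
\pbh vf=[v,\sigma_f]=[\tau_v,f].
\end{equation}
We write $v\perp f$ when this map is invertible.

Fix a small full subcategory $W\subset\Arr\cC$. The \emph{orthogonal system
generated by $W$} is the pair
\[
\cR=W^\perp=\{f\mid w\perp f\text{ for all }w\in W\},
\qquad
\cL={}^\perp\cR=\{v\mid v\perp f\text{ for all }f\in\cR\}.
\]
The class $\cL$ contains $W$ and the invertible maps. It is closed under
colimits in $\Arr\cC$, since $[-,\sigma_f]$ sends colimits to limits. It is
closed under composition, since by~\eqref{eq:squares} the relation $v\perp f$
says that a square of mapping spaces is cartesian, and such squares paste. It
is therefore closed under transfinite composition.

\begin{lemma}[Passage to the colimit]
\label{lem:colimit}
Let $(p_\alpha)_{\alpha<\kappa}$ be a diagram in $\Arr\cS$ indexed by a limit
ordinal. If each morphism $p_\alpha\to p_{\alpha+1}$ factors through an object
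of $\Arr\cS$ of the form $1_K$, then $p=\colim p_\alpha$ is an invertible map
of spaces.
\end{lemma}

\begin{proof}
Let $v$ be the map $S^n\to1$, where $n\geq-1$ and $S^{-1}$ is empty. A map from
$S^n$ to a fiber of $p$ is a square $v\to p$, and a diagonal filler extends
this map to the point. Since $v$ is compact in $\Arr\cS$, the square factors
through some $p_\alpha$. It then factors through $p_\alpha\to p_{\alpha+1}$,
hence through some $1_K$, so it has a filler. Whitehead's theorem applies.
\end{proof}

\subsection{The density comonad}
\label{sec:density}

Let $P$ be a presheaf on $W$, and $G$ a functor from $W$ to a cocomplete
category. The coend $\int^wP(w)\times G(w)$ is the colimit of $G$ over the
category of elements of $P$. It preserves colimits in $P$ and in $G$
separately. By the Yoneda lemma, the coprojections at an object $v$ of $W$ and
its identity are isomorphisms
\begin{equation}
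\label{eq:yoneda}
G(v)=\int^w[w,v]\times G(w),
\qquad
P(v)\times Z=\int^wP(w)\times[v,w]\times Z.
\end{equation}
These facts hold over any small category; see~\cite[5.1.5]{HTT}
and~\cite{Haugseng}.

The \emph{nerve} $N:\Arr\cC\to\cP(W)$, $f\mapsto[-,f]$, has the left adjoint
$P\mapsto\int^wP(w)\times w$. Their composite is the \emph{density comonad}
\[
Df=\int^w[w,f]\times w=\colim_{W\downarrow f}w,
\]
whose counit $\epsilon_f:Df\to f$ is evaluation. We record two properties.
\begin{enumerate}[label=(D\arabic*), leftmargin=*]
\item\label{D:left} The map $Df$ is in $\cL$, being a colimit of maps in $W$.
\item\label{D:section} The morphism $N\epsilon_f:NDf\to Nf$ has a section,
namely the unit at $Nf$. This is a triangle identity.
\end{enumerate}

\section{Small object arguments}
\label{sec:soa}

Throughout this section $f:X\to Y$ is a map in $\cC$.

\subsection{Kelly's construction and the plus-construction}

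By~\eqref{eq:pbh}, the morphism $D\sigma_f:D1_X\to Df$ is the following square
in $\cC$:
\begin{equation}
\label{eq:kelly}
\begin{tikzcd}[column sep=huge, row sep=large]
{\int^w[\tgt w,X]\times\src w} \ar[r] \ar[d,"D1_X"'] \ar[dr,"c(f)" description]
& {\int^w[w,f]\times\src w} \ar[d,"{b(f)=Df}"]
\\
{\int^w[\tgt w,X]\times\tgt w} \ar[r,"a(f)"']
& {\int^w[w,f]\times\tgt w.}
\end{tikzcd}
\end{equation}
Let $f^-$ be its \emph{cogap map}, from the pushout of the first three corners
to the fourth. For a single $w$, the corresponding cogap map is by definition
the pushout-product $\pbh wf\pp w$. As coends commute with pushouts, we have
$f^-=\int^w\pbh wf\pp w$.

The transformation $\epsilon$ maps the square $D\sigma_f$ to the square
$\sigma_f$, whose first three corners are $X$ and whose cogap map is $f$. This
induces the evaluation morphism $e_f:f^-\to f$.

\begin{defi}[Kelly's construction]
The map $u(f):X\to T_Kf$ is the cobase change of $f^-$ along $\src e_f$, and
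$k(f):T_Kf\to Y$ is the cogap map of the square $e_f$.
\end{defi}

\begin{defi}[The plus-construction]
The object $T_+f$ is the fourth corner $\tgt Df$ of~\eqref{eq:kelly}, and $f^+$
is the map induced by the projections $[w,f]\to[\tgt w,Y]$, that is,
\[
f^+=\tgt D\tau_f\ :\
\int^w[w,f]\times\tgt w\longrightarrow\int^w[\tgt w,Y]\times\tgt w.
\]
\end{defi}

\subsection{Pre-modulators}

Fix a small full subcategory $C\subset\cC$ which generates $\cC$, in the sense
that it is \emph{dense}: the evaluation $\int^{U\in C}[U,Z]\times U\to Z$ is
invertible for every object $Z$.

\begin{defi}[{Pre-modulator, \cite[Definition 2.4.6]{ALS}}]
A small full subcategory $W\subset\Arr\cC$ is a \emph{pre-modulator} if
$\tgt w\in C$ for every $w\in W$, and $1_U\in W$ for every $U\in C$.
\end{defi}

Let $W$ be a pre-modulator. We regard $C$ as a full subcategory of $W$ through
$U\mapsto1_U$.

\begin{lemma}[Restriction to identities]
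\label{lem:restriction}
The map $\src\epsilon_f:\src Df\to X$ is invertible, and so is the morphism
$\epsilon_{1_X}:D1_X\to1_X$.
\end{lemma}

\begin{proof}
For a presheaf $P$ on $W$ and a functor $G:W\to\cC$, the inclusion
$C\subset W$ induces a natural map
\[
\theta:\int^{U\in C}P(1_U)\times G(1_U)\longrightarrow
\int^{w\in W}P(w)\times G(w).
\]
Both sides preserve colimits in each of $P$ and $G$. By~\eqref{eq:yoneda},
applied over $C$ and over $W$, the map $\theta$ is invertible whenever
$P=[-,1_U]$ or $G=[1_U,-]\times Z$, with $U\in C$ and $Z\in\cC$. Now we have,
naturally in $w\in W$,
\[
[w,1_X]=\int^{U\in C}[U,X]\times[w,1_U]
\qquad\text{and}\qquad
\src w=\int^{U\in C}[1_U,w]\times U.
\]
The first formula is the Yoneda lemma at the object $\tgt w$ of $C$, and the
second is density. Hence $\theta$ is invertible whenever $P=N1_X$ or $G=\src$.

Take $(P,G)=(Nf,\src)$ or $(N1_X,\tgt)$. Composing $\theta$ with
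$\src\epsilon_f$, respectively $\tgt\epsilon_{1_X}$, gives the evaluation
$\int^U[U,X]\times U\to X$, which is invertible. So $\src\epsilon_f$ and
$\tgt\epsilon_{1_X}$ are invertible, and $\src\epsilon_{1_X}$ is the case
$f=1_X$ of the former.
\end{proof}

We use the lemma to identify $\src Df$ with $X$, and the target $\tgt D1_Y$ of
$f^+$ with $Y$. The naturality of $\epsilon$ at $\tau_f$ then reads
$f^+=\tgt\epsilon_f$. The square $\epsilon_f$ thus becomes a factorization of
$f$, natural in $f$:
\begin{equation}
\label{eq:factorization}
X\xrightarrow{\ Df\ }T_+f\xrightarrow{\ f^+\ }Y.
\end{equation}
Like any commutative triangle in $\cC$, it gives a commutative square in
$\Arr\cC$,
\begin{equation}
\label{eq:unit}
\begin{tikzcd}
Df \ar[r] \ar[d,"\epsilon_f"'] & 1_{T_+f} \ar[d]
\\
f \ar[r,"\eta_f"'] & f^+,
\end{tikzcd}
\end{equation}
where $\eta_f$ is $Df$ on sources and the identity on targets. (This is the
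image of the square formed by $01$, $11$, $02$, $12$ in the poset of arrows of
$\{0<1<2\}$.)

\begin{lemma}[One-step lifting]
\label{lem:step}
For $w$ in $W$, the morphism $\pbh w{\eta_f}:\pbh wf\to\pbh w{f^+}$ of
$\Arr\cS$ factors through $1_K$, where $K=[\tgt w,T_+f]$.
\end{lemma}

\begin{proof}
The square $\tau_w:w\to1_{\tgt w}$ is a morphism of $W$. By~\eqref{eq:pbh}, the
functor $\pbh w-$ is therefore $N$ followed by evaluation at $\tau_w$, so
$\pbh w{\epsilon_f}$ has a section by~\ref{D:section}. Applying $\pbh w-$
to~\eqref{eq:unit} and precomposing with this section, we factor
$\pbh w{\eta_f}$ through $\pbh w{1_{T_+f}}=1_K$.
\end{proof}

\subsection{Coincidence and convergence}

The iterates $f_\alpha:X_\alpha\to Y$ of the plus-construction are defined by
$f_0=f$, by $f_{\alpha+1}=(f_\alpha)^+$ with transition $\eta_{f_\alpha}$, and
by $f_\lambda=\colim_{\alpha<\lambda}f_\alpha$ in $\Arr\cC$ at limit ordinals.
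The target remains $Y$ because a non-empty ordinal is weakly contractible.

\begin{thm}[The plus-construction]
\label{thm:main}
Let $W$ be a pre-modulator in a presentable category $\cC$, let $(\cL,\cR)$ be
the orthogonal system it generates, and let $f:X\to Y$ be a map.
\begin{enumerate}[label=\textup{(\alph*)}, leftmargin=*]
\item\label{main:a} There are isomorphisms, natural in $f$,
\[
a(f)=b(f)=c(f)=f^-=u(f)
\qquad\text{and}\qquad
k(f)=f^+,
\]
which identify Kelly's factorization with~\eqref{eq:factorization}.
\item\label{main:b} The map $f$ is in $\cR$ if and only if $\eta_f:f\to f^+$ is
invertible.
\item\label{main:c} Let $\kappa$ be a regular cardinal such that the sources
and targets of the maps in $W$ are $\kappa$-compact. Then $X\to X_\kappa$ is in
$\cL$, the map $f_\kappa:X_\kappa\to Y$ is in $\cR$, and the sequence
$(f_\alpha)$ is constant from $\kappa$ on.
\end{enumerate}
\end{thm}

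\begin{proof}
\ref{main:a} By Lemma~\ref{lem:restriction}, the map of squares
$\epsilon:D\sigma_f\to\sigma_f$ is invertible on the first three corners. It
identifies these corners and their pushout with $X$. So $a(f)$, $b(f)$, $c(f)$
and $f^-$ all become $Df$, and $\src e_f$ is invertible. As $u(f)$ is the
cobase change of $f^-$ along $\src e_f$, we get $u(f)=f^-$ and
$k(f)=\tgt e_f=\tgt\epsilon_f=f^+$. Every map used is natural in $f$.

\smallskip
\noindent\ref{main:b} If $f$ is in $\cR$, then $N\sigma_f$ is invertible
by~\eqref{eq:pbh}. So $Df=D1_X=1_X$, and $\eta_f$ is invertible. Conversely, if
$\eta_f$ is invertible, Lemma~\ref{lem:step} makes each $\pbh wf$ a retract of
an invertible map, hence invertible.

\smallskip
\noindent\ref{main:c} The map $X\to X_\kappa$ is the transfinite composite of
the maps $Df_\alpha$, so it is in $\cL$ by~\ref{D:left}. For $w$ in $W$, both
$w$ and $1_{\tgt w}$ are $\kappa$-compact in $\Arr\cC$, so~\eqref{eq:pbh} gives
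\[
\pbh w{f_\kappa}=\colim_{\alpha<\kappa}\pbh w{f_\alpha}.
\]
This map is invertible by Lemmas~\ref{lem:step} and~\ref{lem:colimit}. Thus
$f_\kappa$ is in $\cR$, and the sequence stops there by~\ref{main:b}.
\end{proof}

\begin{rem}[Comparison with the original proof]
The proofs of~\ref{main:b} and~\ref{main:c} do not use~\ref{main:a}. Kelly's
construction and the pushout-product are needed only because they occur in the
statement of~\ref{main:a}. Table~\ref{table:comparison} lists what has been
replaced.
\end{rem}

\begin{rem}[Density]
Generation has to be understood as density, which is how it is used
in~\cite{ALS}. Indeed, let $C$ be any small full subcategory and let $W$
consist of its identity maps. Then $T_Kf=X$, and the canonical map
$T_+f\to T_Kf$ is the evaluation $\int^U[U,X]\times U\to X$.
\end{rem}

\begin{table}[htbp]
\centering
\caption{Summary of the two proofs}
\label{table:comparison}
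\medskip
\renewcommand{\arraystretch}{1.4}
\begin{tabularx}{\textwidth}
{|l|>{\raggedright\arraybackslash}X|>{\raggedright\arraybackslash}X|}
\hline
& \emph{In \cite{ALS}} & \emph{Here}\\
\hline
$k(f)=f^+$
& Two cofinality arguments, one over $C\downarrow W\downarrow f$
& The Yoneda lemma (Lemma~\ref{lem:restriction})\\
\hline
Right factor in $\cR$
& Convergence of Kelly's construction (Theorem 2.3.4), then $k(f)=f^+$
& A triangle identity (Lemma~\ref{lem:step}), then passage to the colimit\\
\hline
Left factor in $\cL$
& Absorption for $\pp$ (Lemmas 1.1.1 and 1.2.3), colimits and cobase change
& $Df$ is a colimit of generators\\
\hline
Fixed points
& Functorial lifting (Lemma 2.3.3 and Corollary 2.3.7)
& Lemmas~\ref{lem:restriction} and~\ref{lem:step} again\\
\hline
\end{tabularx}
\end{table}

\section{Applications}

\subsection{Generation of factorization systems}

Let $W_0$ be any small set of maps in $\cC$. For a suitable regular cardinal
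$\kappa$, the $\kappa$-compact objects form a small dense subcategory $C$
containing the targets of these maps. Adding the identity maps of $C$ to $W_0$
gives a pre-modulator with the same right class, the envelope
of~\cite[Prop.~2.4.13]{ALS}. The existence of the factorization system
generated by $W_0$ (compare~\cite[Prop.~5.5.5.7]{HTT}), which was not assumed
above, is therefore a consequence of Theorem~\ref{thm:main}\ref{main:c}.

\subsection{Example: Grothendieck topologies}

The covering sieves $S\to U$ of a topology on a small category $C$ form a
pre-modulator in $\cP(C)$. A map $F\to1$ is in $\cR$ exactly when $F$ is a
sheaf, and $T_+(F\to1)$ is the classical presheaf
$F^+$~\cite[Lemma 2.4.2]{ALS}. Lemma~\ref{lem:step} says here that a matching
family $S\to F$ glues to a section of $F^+$ over $U$, coherently with the
gluings already present in $F$. Theorem~\ref{thm:main}\ref{main:c} recovers the
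construction of the associated sheaf in~\cite[Prop.~6.2.2.7]{HTT}.

\end{document}
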